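\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usetikzlibrary{decorations.pathreplacing}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem*{theorem-main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}

\begin{document}
\title{Regular cross sections of Borel flows by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A short proof is given of Slutsky's theorem that the orbits of a free Borel flow can be tiled, in a
  Borel way, by intervals of two rationally independent lengths occurring with prescribed uniform
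  frequencies. The tiling is obtained by rounding broken lines to a planar lattice.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The subject of this paper is Borel flows, by which we mean Borel actions of \( \R \) on a standard
Borel space \( X \). All our flows are free, so each orbit is a line with a metric and an
orientation, but with no preferred origin. A \textbf{cross section} is a Borel set
\( \cC \subseteq X \) that meets every orbit in a bi-infinite sequence, and whose \textbf{gaps}, the
distances between adjacent points, are bounded away from zero. The successor of \( x \in \cC \) in
this sequence is denoted by \( \phi_{\cC}(x) \). The flow can be rebuilt from \( \phi_{\cC} \) and
the gaps, and this description is most useful when the gaps take few values. If they all belong to
\( \{\alpha,\beta\} \), the cross section is called \textbf{\( \{\alpha,\beta\} \)-regular}, and
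\( \cC_{\alpha} \) stands for the set of its points that are followed by a gap of length
\( \alpha \). Such a cross section is the same thing as a Borel tiling of the orbits by intervals of
lengths \( \alpha \) and \( \beta \).

\subsection{Known results}
\label{sec:known-results}

Cross sections of measure preserving flows were constructed, modulo null sets, by W.~Ambrose and
S.~Kakutani \cite{Amb41,AK42}. A cross section with a single gap produces an eigenfunction of the
flow, and so need not exist. D.~Rudolph \cite{Rud76} discovered that two gaps are enough.

\begin{theorem-nn}[Rudolph]
  If \( \alpha, \beta > 0 \) are rationally independent, then every free ergodic probability measure
  preserving flow has an \( \{\alpha,\beta\} \)-regular cross section on an invariant conull set.
\end{theorem-nn}

U.~Krengel \cite{Kre76} showed that the proportion of gaps of length \( \alpha \) can also be
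prescribed. For Borel flows, where no orbit may be discarded, the existence of cross sections is due
to V.~M.~Wagh \cite{Wag88}, and M.~G.~Nadkarni \cite{Nad98} asked whether the results of Rudolph and
Krengel remain true in this setting.

\subsection{Main Theorem}
\label{sec:main-theorem}

Nadkarni's question was answered by K.~Slutsky \cite{Slu19}. Our purpose is to give a short proof of
his theorem in its full strength.

\begin{theorem-main}[Slutsky; see Theorem \ref{thm:main}]
  Suppose that \( \alpha, \beta > 0 \) are rationally independent and \( 0 < \rho < 1 \). Every free
  Borel flow has an \( \{\alpha,\beta\} \)-regular cross section \( \cC \) such that
  \[ \frac{1}{m} \sum_{i=0}^{m-1} \chi_{\cC_{\alpha}}\bigl(\phi_{\cC}^{i}(x)\bigr) \longrightarrow \rho
    \quad \text{as } m \to \infty, \text{ uniformly in } x \in \cC. \]
\end{theorem-main}

Apart from textbook descriptive set theory, the only result we use without proof is Wagh's theorem.

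\subsection{Gluing versus subdividing}
\label{sec:comparison}

The proof in \cite{Slu19} glues tiled intervals into longer ones. It consists of two constructions.
One applies to sparse flows, which have a cross section with unbounded gaps on every orbit. The other
applies to any flow and creates arbitrarily long tiled intervals, after which each orbit is either
fully tiled or belongs to a smooth or a sparse part. Both depend on a detailed analysis, called
propagation of freedom, of the positions and frequencies that can be reached by a long chain of small
shifts. The sequel \cite{Slu16} treats other sets of gaps along the same lines. We know of no other
proof of the Main Theorem.

We proceed in the opposite direction, and distribute the tiles of a long interval among its
subintervals. This is done by the explicit formula \eqref{eq:rule}, which replaces propagation of
freedom and controls lengths and frequencies at the same time. There is only one construction, and
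sparse and smooth flows play no role in it.

Several ingredients are borrowed. Moving the points of a cross section by summable amounts and then
filling the gaps is Rudolph's plan \cite{Rud76}. It is also followed in \cite{Slu19}, which is our
source for the idea of spreading a correction over many smaller blocks. Viewing a tiling as a path in
a lattice is standard in the theory of cut and project sets \cite[Chapter~7]{BG13}. Lemma
\ref{lem:rigid} exploits a relative position that recurs at infinitely many scales, and is an
elementary relative of an argument of C.~M.~Boykin and S.~Jackson \cite{BJ07}; see also
\cite[Appendix~A]{MU17} and, for flows, \cite[Appendix~A]{SSW26}. The limit in Lemma
\ref{lem:labels} exists for the same reason as in the coupling from the past of J.~Propp and
D.~Wilson \cite{PW96}.

\medskip

Section \ref{sec:basic} collects standard facts on cross sections, and Section \ref{sec:overview}
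explains the idea of the proof. The lattice is introduced in Section \ref{sec:lattice}. In Section
\ref{sec:labels} we decide how many tiles of each kind every interval receives, and in Section
\ref{sec:tiling} the tiles are put in place.

\section{Basic facts about cross sections}
\label{sec:basic}

Fix a free Borel flow on \( X \), written as \( (x,r) \mapsto x + r \). Distances and intervals are
always taken within an orbit. A set is \textbf{\( \ell \)-separated} if any two of its points from
the same orbit are at least \( \ell \) apart, and a cross section is \textbf{bounded} if its gaps are
bounded from above. By the Luzin--Souslin and Luzin--Novikov theorems \cite[15.1, 18.10]{Kec95}, the
map \( (x, x+r) \mapsto r \) is Borel, and Borelness is preserved by quantifying over the countably
many points in which an orbit meets a separated Borel set.

\begin{theorem}[Wagh \cite{Wag88}; see also \cite{Kec92}]
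  \label{thm:wagh}
  For some \( \delta > 0 \) there is a \( \delta \)-separated Borel set \( A \subseteq X \) that
  meets every orbit.
\end{theorem}

The next lemma is the usual greedy construction of markers (cf.\ \cite{KST99}).

\begin{lemma}
  \label{lem:markers}
  Bounded cross sections exist. For any \( \ell > 0 \), every bounded cross section \( \cD \)
  contains an \( \ell \)-separated bounded cross section.
\end{lemma}

\begin{proof}
  Suppose that \( A_{0}, A_{1}, \ldots \) are \( \ell \)-separated Borel sets whose union meets every
  closed interval of length \( u \). For \( k = 0, 1, \ldots \) in turn, select the points of
  \( A_{k} \) that have no previously selected point at distance less than \( \ell \). The selected
  set is Borel and \( \ell \)-separated, and it meets every closed interval of length
  \( u + 2\ell \). It is therefore a bounded cross section.

  For the first claim, take \( \ell = \delta \) and let the \( A_{k} \) be the rational translates of
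  \( A \). For the second, let \( (U_{k}) \) enumerate a countable algebra of Borel sets that
  separates points, and let \( A_{k} \) consist of those points of \( \cD \cap U_{k} \) that have no
  other point of \( \cD \cap U_{k} \) at distance less than \( \ell \). These sets cover \( \cD \),
  because a bounded interval contains only finitely many points of \( \cD \).
\end{proof}

\section{Overview of the proof}
\label{sec:overview}

A string of \( p \) tiles of length \( \alpha \) and \( q \) tiles of length \( \beta \) has length
\( p\alpha + q\beta \) and \textbf{excess} \( p - \rho(p+q) \). We record these two numbers as a
vector in a lattice \( \Lambda \subset \R^{2} \). Any point of the plane can be rounded to
\( \Lambda \) with an error of at most \( 2^{-n} \) in length, at the price of a large but bounded
error in excess.

Cut the orbits into nested blocks of rapidly growing sizes. We want to label each block by a vector
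of \( \Lambda \) with nearly the right length and relatively small excess, in such a way that the
label of a block is the sum of the labels of its children. To pass a label \( v \) down to the
children, draw a path from \( 0 \) to \( v \), mark on it the points that correspond to the endpoints
of the children, round these points to \( \Lambda \), and take differences.

The difficulty is that there is no largest block from which to start. To get around it we use a path
that is horizontal on its first two thirds or on its last two thirds (Figure \ref{fig:paths}).
Children on the horizontal part get labels that do not depend on \( v \); we call them rigid. By the
pigeonhole principle, one can choose between the two shapes so that every block lies in a rigid one,
and then all the labels are determined.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \draw[dotted] (0,0) -- (6,0);
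    \draw[thick] (0,0) -- (4,0) -- (6.1,1.2);
    \filldraw (0,0) circle (1.3pt) node[left] {\( 0 \)};
    \filldraw (6.1,1.2) circle (1.3pt) node[right] {\( v \)};
    \draw (6,0) circle (1.3pt) node[below] {\( (L,0) \)};
    \draw[decorate, decoration={brace, raise=2mm}] (0,0) -- (4,0)
    node[pos=0.5, above, yshift=3mm] {rigid children};
    \draw (3,-0.6) node {type \( 0 \)};
    \begin{scope}[xshift=8.5cm]
      \draw[dotted] (0,0) -- (6,0);
      \draw[thick] (0,0) -- (2.1,1.2) -- (6.1,1.2);
      \filldraw (0,0) circle (1.3pt) node[left] {\( 0 \)};
      \filldraw (6.1,1.2) circle (1.3pt) node[right] {\( v \)};
      \draw (6,0) circle (1.3pt) node[below] {\( (L,0) \)};
      \draw[decorate, decoration={brace, raise=2mm}] (2.1,1.2) -- (6.1,1.2)
      node[pos=0.5, above, yshift=3mm] {rigid children};
      \draw (3,-0.6) node {type \( 1 \)};
    \end{scope}
  \end{tikzpicture}
  \caption{The two paths for a block of length \( L \) with label \( v \).}
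  \label{fig:paths}
\end{figure}

\section{Tiles as lattice vectors}
\label{sec:lattice}

Fix \( \alpha \), \( \beta \), and \( \rho \) as in the Main Theorem. Exchanging \( \alpha \) with
\( \beta \) and \( \rho \) with \( 1-\rho \) if necessary, we assume that \( \alpha < \beta \). The
two tiles are represented by the vectors
\[ \va = (\alpha, 1-\rho) \quad \text{and} \quad \vb = (\beta, -\rho). \]
They form a basis of \( \R^{2} \): the equation \( (t,s) = p\va + q\vb \) has the unique solution
\begin{equation}
  \label{eq:coefficients}
  p = \frac{\rho t + \beta s}{\rho\alpha + (1-\rho)\beta}, \qquad
  q = \frac{(1-\rho) t - \alpha s}{\rho\alpha + (1-\rho)\beta}.
\end{equation}
Let \( \Lambda = \Z\va + \Z\vb \), and let \( \pi : \R^{2} \to \R \) be the first coordinate.

\begin{lemma}[Rounding]
  \label{lem:rounding}
  For every \( n \ge 0 \) there are a real \( B_{n} \ge 1 \) and a Borel map
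  \( R_{n} : \R^{2} \to \Lambda \) such that \( R_{n}(0) = 0 \) and, for all \( z \in \R^{2} \) and
  \( \lambda \in \Lambda \),
  \[ R_{n}(z + \lambda) = R_{n}(z) + \lambda \quad \text{and} \quad
    R_{n}(z) - z \in Q_{n} := [-2^{-n}, 2^{-n}] \times [-B_{n}, B_{n}]. \]
\end{lemma}

\begin{proof}
  Let \( \Pi = [0,1)\va + [0,1)\vb \). The group \( \pi(\Lambda) = \Z\alpha + \Z\beta \) is dense in
  \( \R \), so there is a finite list \( \lambda_{0} = 0, \lambda_{1}, \ldots, \lambda_{k} \) of
  lattice vectors such that every \( z \in \Pi \) satisfies \( |\pi(\lambda_{j} - z)| \le 2^{-n} \)
  for some \( j \). Let \( R_{n}(z) \) be the first such \( \lambda_{j} \), and extend \( R_{n} \)
  from \( \Pi \) to the plane by \( R_{n}(z + \lambda) = R_{n}(z) + \lambda \). The function
  \( R_{n}(z) - z \) is \( \Lambda \)-periodic and bounded on \( \Pi \), hence bounded.
\end{proof}

\section{Labelling blocks}
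\label{sec:labels}

\subsection{Blocks}
\label{sec:blocks}

By Lemma \ref{lem:markers} we may choose, one after another, cross sections
\( \cD_{0} \supseteq \cD_{1} \supseteq \cdots \) and reals \( u_{n} \ge \ell_{n} \) such that the
gaps of \( \cD_{n} \) lie in \( [\ell_{n}, u_{n}] \), where
\begin{equation}
  \label{eq:scales}
  \ell_{0} = 4 + 3B_{0} \max\Bigl\{ \frac{\beta}{\rho}, \frac{\alpha}{1-\rho} \Bigr\}
  \quad \text{and} \quad \ell_{n+1} = 9 u_{n} B_{n+1}.
\end{equation}
In particular, \( \ell_{n} \to \infty \) and \( B_{n}/\ell_{n} \to 0 \).

An \textbf{\( n \)-block} is a closed interval \( I \) between two adjacent points of \( \cD_{n} \);
its length is denoted by \( |I| \). For each \( m \ge n \) it lies in a unique \( m \)-block
\( I_{m} \). The blocks \( I = I_{n} \subset I_{n+1} \subset \cdots \) are the \textbf{ancestors} of
\( I \), the block \( I_{n+1} \) is its \textbf{parent}, and \( I \) is a \textbf{child} of
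\( I_{n+1} \). We identify \( n \)-blocks with their left endpoints when speaking of Borel functions
on them. The length of a block, its parent, and its position in the parent are such functions.

\begin{definition}
  \label{def:rigid}
  A block is \textbf{early} if it lies in the first two thirds of its parent, and \textbf{late} if it
  lies in the last two thirds. It has \textbf{type \( 0 \)} if infinitely many of its ancestors are
  early, and \textbf{type \( 1 \)} otherwise. It is \textbf{rigid} if it is early and of type
  \( 0 \), or late and of type \( 1 \).
\end{definition}

The type is a Borel function of the block, and a block has the same type as its parent.

\begin{lemma}
  \label{lem:rigid}
  Every block has a rigid ancestor.
\end{lemma}

\begin{proof}
  A block of type \( 0 \) has an early ancestor, which is rigid. A block of type \( 1 \) has an
  ancestor that is not early. By \eqref{eq:scales}, this ancestor takes up less than a third of its
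  parent, so it is late and hence rigid.
\end{proof}

\subsection{Passing a label to the children}
\label{sec:passing}

A vector \( v \in \Lambda \) is \textbf{admissible} for an \( n \)-block \( I \) if
\[ v - (|I|, 0) \in 3Q_{n}. \]
For instance, \( R_{n}(|I|,0) \) is admissible. The two shapes in Figure \ref{fig:paths} are given by
the functions
\[ \psi_{0}(r) = \max\{0, 3r - 2\} \quad \text{and} \quad \psi_{1}(r) = \min\{1, 3r\},
  \qquad r \in [0,1]. \]
Both are \( 3 \)-Lipschitz and fix \( 0 \) and \( 1 \). Let \( J = [x, x+L] \) be an
\( (n+1) \)-block of type \( i \), and let \( v \) be admissible for \( J \). Put
\begin{equation}
  \label{eq:rule}
  P_{J,v}(t) = R_{n}\Bigl( (t,0) + \psi_{i}(t/L) \bigl( v - (L,0) \bigr) \Bigr),
  \qquad 0 \le t \le L,
\end{equation}
and assign to each child \( I = [x+t, x+t'] \) of \( J \) the lattice vector
\[ F_{I}(v) = P_{J,v}(t') - P_{J,v}(t). \]

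\begin{lemma}[Subdivision]
  \label{lem:subdivision}
  In this notation the following hold.
  \begin{enumerate}[(i)]
  \item\label{item:ends} \( P_{J,v}(0) = 0 \) and \( P_{J,v}(L) = v \). Hence the vectors
    \( F_{I}(v) \), taken over the children of \( J \), add up to \( v \).
  \item\label{item:shift} \( \bigl| \pi\bigl(P_{J,v}(t)\bigr) - t \bigr| \le 3 \cdot 2^{-n} \) for
    all \( t \in [0,L] \).
  \item\label{item:admissible} \( F_{I}(v) \) is admissible for \( I \).
  \item\label{item:constant} If \( I \) is rigid, then \( F_{I}(v) \) does not depend on \( v \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \( w = v - (L,0) \), so that \( w \in 3Q_{n+1} \).

  \eqref{item:ends} The map \( R_{n} \) fixes every point of \( \Lambda \).

  \eqref{item:shift} The left-hand side is at most
  \( 2^{-n} + |\pi(w)| \le 2^{-n} + 3 \cdot 2^{-n-1} \).

  \eqref{item:admissible} Let \( c = \psi_{i}(t'/L) - \psi_{i}(t/L) \). By \eqref{eq:scales} we have
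  \( |c| \le 3u_{n}/\ell_{n+1} = 1/(3B_{n+1}) \). The coordinates of \( cw \) are thus at most
  \( 2^{-n-1} \) and \( 1 \) in absolute value, and \( cw \in Q_{n} \). The vector
  \( F_{I}(v) - (|I|,0) \) differs from \( cw \) by two rounding errors, each of which also lies in
  \( Q_{n} \).

  \eqref{item:constant} If \( I \) is early and of type \( 0 \), then
  \( \psi_{0}(t/L) = \psi_{0}(t'/L) = 0 \), and
  \[ F_{I}(v) = R_{n}(t',0) - R_{n}(t,0). \]
  If \( I \) is late and of type \( 1 \), then \( \psi_{1}(t/L) = \psi_{1}(t'/L) = 1 \), and since
  \( v \in \Lambda \),
  \[ F_{I}(v) = R_{n}\bigl((t'-L,0) + v\bigr) - R_{n}\bigl((t-L,0) + v\bigr)
    = R_{n}(t'-L,0) - R_{n}(t-L,0). \qedhere \]
\end{proof}

\begin{lemma}[Labelling]
  \label{lem:labels}
  There is a Borel assignment of an admissible vector \( v(I) \) to every block \( I \) such that
  \( v(I) = F_{I}\bigl(v(J)\bigr) \) whenever \( J \) is the parent of \( I \).
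\end{lemma}

\begin{proof}
  For an \( n \)-block \( I \) and \( N > n \) set
  \[ v_{N}(I) = F_{I_{n}} \circ F_{I_{n+1}} \circ \cdots \circ F_{I_{N-1}}
    \bigl( R_{N}(|I_{N}|,0) \bigr). \]
  By Lemma \ref{lem:subdivision}\eqref{item:admissible} this vector is well defined and admissible
  for \( I \), and it is a Borel function of \( I \). Some ancestor \( I_{m} \) is rigid by Lemma
  \ref{lem:rigid}. The map \( F_{I_{m}} \) is then constant by Lemma
  \ref{lem:subdivision}\eqref{item:constant}, so \( v_{N}(I) \) is the same for all \( N > m \). Let
  \( v(I) \) be this eventual value. It is Borel as a pointwise limit of Borel functions, and the
  required identity follows from \( v_{N}(I) = F_{I}\bigl(v_{N}(J)\bigr) \), which holds for all
  \( N > n+1 \).
\end{proof}

\section{Tiling the orbits}
\label{sec:tiling}

It remains to give each block the length prescribed by its label, and to fill it with tiles.

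\begin{theorem}[Main Theorem]
  \label{thm:main}
  The flow has an \( \{\alpha,\beta\} \)-regular cross section \( \cC \) with the following property.
  For every \( \eta > 0 \) there is \( M \) such that
  \[ \biggl| \rho - \frac{1}{m} \sum_{i=0}^{m-1}
    \chi_{\cC_{\alpha}}\bigl(\phi_{\cC}^{i}(x)\bigr) \biggr| < \eta
    \quad \text{for all } m \ge M \text{ and all } x \in \cC. \]
\end{theorem}

\begin{proof}
  Let \( v(I) \) be the labels given by Lemma \ref{lem:labels}.

  \textbf{Step 1:} Moving the blocks. For an \( n \)-block \( I = [x+t, x+t'] \) with parent
  \( J = [x, x+L] \), put
  \[ d(I) = \pi\bigl(P_{J,v(J)}(t)\bigr) - t \quad \text{and} \quad h(I) = \sum_{k \ge n} d(I_{k}). \]
  By Lemma \ref{lem:subdivision}\eqref{item:shift} the series converges and
  \( |h(I)| \le 6 \cdot 2^{-n} \). The \textbf{moved block} \( I^{*} \) is the interval of length
  \( \pi\bigl(v(I)\bigr) \) that begins at \( x + t + h(I) \). Since \( v(I) \) is admissible, the
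  endpoints of \( I^{*} \) are within \( 9 \cdot 2^{-n} \) of the corresponding endpoints of \( I \),
  and
  \begin{equation}
    \label{eq:lengths}
    0 < \ell_{n} - 3 \le |I^{*}| \le u_{n} + 3.
  \end{equation}
  Let \( x^{*} = x + h(J) \) be the left endpoint of \( J^{*} \). From \( h(I) = d(I) + h(J) \) and
  \( v(I) = F_{I}\bigl(v(J)\bigr) \) we get
  \[ I^{*} = \Bigl[ x^{*} + \pi\bigl(P_{J,v(J)}(t)\bigr),\ x^{*} + \pi\bigl(P_{J,v(J)}(t')\bigr)
    \Bigr]. \]
  By Lemma \ref{lem:subdivision}\eqref{item:ends}, the moved children of \( J \) therefore lie end to
  end, in their original order, and fill \( J^{*} \) exactly.

  We claim that whenever an \( n \)-block \( I \) ends where an \( n \)-block \( I' \) begins, the
  same is true of \( I^{*} \) and \( (I')^{*} \). Let \( e \) be the distance between the right
  endpoint of \( I^{*} \) and the left endpoint of \( (I')^{*} \). If \( I \) and \( I' \) have the
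  same parent, we have just seen that \( e = 0 \). Otherwise \( I \) is a last child and \( I' \) is
  a first child, so their parents are adjacent and give the same value of \( e \). Going up, either
  we reach two blocks with the same parent, or we find that \( e \le 18 \cdot 2^{-k} \) for all
  \( k \ge n \). In both cases \( e = 0 \). Together with \eqref{eq:lengths}, this shows that for
  each \( n \) the moved \( n \)-blocks tile every orbit.

  \textbf{Step 2:} Filling the blocks. Let \( I \) be a \( 0 \)-block, and write
  \( v(I) = (t,s) = p\va + q\vb \). We have \( t \ge \ell_{0} - 3 \) and \( |s| \le 3B_{0} \), so the
  integers \( p \) and \( q \) are positive by \eqref{eq:coefficients} and \eqref{eq:scales}. Cut
  \( I^{*} \), whose length is \( p\alpha + q\beta \), into \( p \) tiles of length \( \alpha \)
  followed by \( q \) tiles of length \( \beta \). Do this for all \( 0 \)-blocks, and let \( \cC \)
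  be the set of left endpoints of the tiles. The map that sends \( (I,j) \) to the left endpoint of
  the \( j \)th tile of \( I^{*} \) is Borel and injective, so its image \( \cC \) is Borel. By
  Step~1, \( \cC \) is an \( \{\alpha,\beta\} \)-regular cross section.

  \textbf{Step 3:} Frequencies. By Lemma \ref{lem:subdivision}\eqref{item:ends} and induction on
  \( n \), the vectors of the tiles in a moved \( n \)-block \( I^{*} \) add up to \( v(I) \). The
  total excess of these tiles is the second coordinate of \( v(I) \), and is at most \( 3B_{n} \) in
  absolute value.

  Consider any \( m \) consecutive tiles, of which \( p \) have length \( \alpha \). Their total
  excess is \( p - \rho m \), and their total length is at most \( m\beta \). By \eqref{eq:lengths},
  they cover at most \( m\beta/(\ell_{n} - 3) \) whole moved \( n \)-blocks. The remaining tiles lie
  in at most two moved \( n \)-blocks, so there are at most \( 2(u_{n}+3)/\alpha \) of them, and each
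  has excess at most \( 1 \) in absolute value. Hence, for every \( n \),
  \[ \Bigl| \frac{p}{m} - \rho \Bigr| \le \frac{3\beta B_{n}}{\ell_{n} - 3}
    + \frac{2(u_{n}+3)}{\alpha m}. \]
  Since \( B_{n}/\ell_{n} \to 0 \), we can fix \( n \) for which the first term is less than
  \( \eta/2 \). The second term is less than \( \eta/2 \) once \( m > 4(u_{n}+3)/(\alpha\eta) \), and
  this bound does not depend on where the tiles are.
\end{proof}

\end{document}
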